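\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\tx}{\tilde x}
\newcommand{\bl}{\bar\lambda}

\title{Pathwise high-dimensional limit of one-pass SGD on least squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

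\begin{document}
\maketitle

\begin{abstract}
One-pass stochastic gradient descent (SGD) on a high-dimensional least squares
problem is known to have the same quadratic statistics as a diffusion,
homogenized SGD. We prove that the two processes can be coupled so that their
whole trajectories are close in the Euclidean norm of $\RR^d$. Consequently all
Lipschitz statistics of the paths agree. The coordinates of the data may be
dependent and non-Gaussian. Up to logarithms, the distance is $d^{-1/2}$ when the
tail assumptions hold for the whitened data, and for stable step-sizes this
persists for polynomially many steps. When they hold only for the raw data, the
distance over $O(d)$ steps is $d^{-1/4}$. Both rates, and the interpolation
between them, are sharp. The subgaussian hypothesis cannot be replaced by any
finite number of moments.
\end{abstract}

\section{Introduction}

When the dimension is proportional to the number of steps, the noise in
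stochastic gradient descent changes the risk at leading order. Collins-Woodfin and
Paquette \cite{CP} showed that, for one-pass least squares, a diffusion called
homogenized SGD captures this effect. Their theorem compares the two processes
through one quadratic statistic at a time. It gives no information on, for
example, the $\ell^1$ norm of the iterate or the test loss of a nonlinear model
built from it.

In this article we compare the state vectors themselves, and we find the optimal
order of the error up to logarithms.

\paragraph{One-pass SGD on least squares}
Let $(a_k,b_k)$, $k\ge1$, be iid copies of $(a,b)\in\RR^d\times\RR$, and fix a
regularization strength $\delta\ge0$. The algorithm is
\[
 x_k=x_{k-1}-h\bigl(a_k(a_k\cdot x_{k-1}-b_k)+\delta x_{k-1}\bigr),
 \qquad h=\gamma/d,\quad 1\le k\le n,
\]
where $\gamma>0$ is fixed and $x_0$ is deterministic. The population risk and the
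regularized risk are
\[
 \mathcal P(x)=\tfrac12\EE(a\cdot x-b)^2,\qquad
 \mathcal R(x)=\mathcal P(x)+\tfrac\delta2|x|^2 .
\]
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_\HS$ for
the operator and Hilbert--Schmidt norms, and $\|Z\|_q=(\EE|Z|^q)^{1/q}$. The
subgaussian norm is $\|Z\|_{\psi_2}=\inf\{t:\EE e^{Z^2/t^2}\le2\}$; see \cite{Ver}.

\paragraph{Data and stepsize assumptions}
The parameters $L\ge1$ and $\lambda\in[0,1]$ may depend on $d$, while $C_0$ is
fixed. Put $K=\EE aa^T$.

\begin{assumption}\label{a:data}
We have $a=Mu$, where $M$ is a deterministic $d\times d$ matrix with
$\|M\|\le C_0$, and $\Sigma=\EE uu^T$ satisfies $\lambda I\preceq\Sigma\preceq I$.
For all deterministic vectors $\theta$ and matrices $H$,
\[
 \|\theta\cdot u\|_{\psi_2}\le L|\theta|,\qquad
 \operatorname{Var}(u^THu)\le L^4\|H\|_\HS^2 .
\]
\end{assumption}

\begin{assumption}\label{a:labels}
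We have $b=a\cdot\tx+w$ with $\EE[wa]=0$ and $\EE w^2=\eta^2\ge0$. Each of
$\|w\|_{\psi_2}$, $|\tx|$ and $|x_0|$ is at most $L$.
\end{assumption}

There are two main cases.
\begin{enumerate}[(a)]
\item \emph{Whitened data.} Here $a=K^{1/2}u$ with $u$ isotropic, so $\lambda=1$.
No lower bound on the spectrum of $K$ is needed. Vectors $u$ with iid
standardized subgaussian coordinates are an example.
\item \emph{Raw data.} The hypotheses of \cite{CP}, with their exponent
$\varepsilon<1/18$, imply ours with $M=\max\{1,\|K\|^{1/2}\}I$,
$L=2d^\varepsilon$ and $\lambda=0$. Indeed, integrating their Hanson--Wright
inequality gives the variance bound.
\end{enumerate}
Unlike \cite{CP}, we need no tail bound for quadratic forms, and the conditional
mean and variance of $w$ may depend on $a$.

Every $\gamma>0$ is allowed. We call the step-size \emph{stable} if, for some
fixed $c_*>0$,
\begin{equation}\label{eq:stable}
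 \frac{\gamma}{2d}\tr\bigl(K^2(K+\delta I)^{-1}\bigr)\le1-c_* ,
\end{equation}
where the trace means $\tr K$ when $\delta=0$. We set $\Upsilon=4/c_*$ for a
stable step-size, and $\Upsilon=2e^{\gamma^2\|K\|^2n/d}$ otherwise.

\paragraph{Homogenized SGD}
This is the solution of
\[
 \dif X_t=-\gamma\nabla\mathcal R(X_t)\,\dif t
 +\gamma\sqrt{\tfrac2d\mathcal P(X_t)K}\,\dif W_t,\qquad X_0=x_0,
\]
for a standard Brownian motion $W$ in $\RR^d$. An event holds \emph{with
overwhelming probability} (w.o.p.) if its complement has probability
$d^{-\omega(1)}$. The main theorem of \cite{CP} states that, for each fixed
quadratic $q$ and $n\le d\log d/C$, w.o.p.
\begin{equation}\label{eq:old}
 \max_{k\le n}|q(x_k)-q(X_{k/d})|\le\|q\|_{C^2}\,e^{Cn/d}\,d^{-1/2+9\varepsilon},
\end{equation}
where $\|q\|_{C^2}=\|\nabla^2q\|+|\nabla q(0)|+|q(0)|$. To state our result, put
\[
 \bl=\max\{\lambda,d^{-1/2}\},\qquad
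 \Theta=\max\Bigl\{1,\min\Bigl\{\frac nd,\frac1{\lambda+\delta}\Bigr\}\Bigr\}.
\]

\begin{theorem}\label{thm:main}
Suppose Assumptions \ref{a:data} and \ref{a:labels} hold, and $n\le d^\alpha$ for
a fixed $\alpha$. There is a constant $C=C(\gamma,\delta,C_0,\alpha)$ such that, if
\[
 \cE:=(\log d)^C\,L^4\,\Upsilon^3\sqrt{\frac{\Theta}{\bl d}}\le1,
\]
then SGD and homogenized SGD can be coupled so that w.o.p.
\[
 \max_{0\le k\le n}|x_k-X_{k/d}|\le\cE .
\]
\end{theorem}

Take $L=2d^\varepsilon$ and $n\le d\log d/C$, as in \cite{CP}. Up to a factor
$e^{Cn/d}(\log d)^C$, the error is $d^{-1/2+4\varepsilon}$ in case (a) and
$d^{-1/4+4\varepsilon}$ in case (b). The proof also shows that both processes
have norm at most $(\log d)^C\Upsilon L$. Thus in case (a), up to logarithms,
\eqref{eq:old} holds under the coupling for all quadratics simultaneously, and
with $5\varepsilon$ in place of $9\varepsilon$. For a stable step-size in case
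(a), the error is $(\log d)^CL^4d^{-1/2}$ for every polynomial number of steps.

For a single statistic no coupling is needed.

\begin{corollary}\label{cor:lip}
In the setting of Theorem \ref{thm:main}, let $F:(\RR^d)^{n+1}\to\RR$ be
$1$-Lipschitz for the norm $\max_k|\cdot|$. Then $F((x_k)_{k\le n})$ and
$F((X_{k/d})_{k\le n})$ are w.o.p.\ within $\cE$ of the same deterministic number.
\end{corollary}

\paragraph{Sharpness}
In view of \eqref{eq:old}, one might expect a coupling of accuracy
$d^{-1/2+O(\varepsilon)}$ under the hypotheses of \cite{CP}. This is false. The
dependence of $\cE$ on $d$, $\lambda$ and $\Theta$ is optimal up to logarithms.

\begin{theorem}\label{thm:lower}
Let $\gamma=1$, $\delta=0$, and let $d$ be large.
\begin{enumerate}[(i)]
\item For all $\lambda\in[0,1]$ and $d\le n\le d^\alpha$, there is a problem
satisfying Assumptions \ref{a:data} and \ref{a:labels} with $L=O(1)$, and
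\eqref{eq:stable} with $c_*=1/2$, for which every coupling has
\[
 \EE|x_n-X_{n/d}|^2\ge c\min\Bigl\{1,\frac{\Theta}{\bl d}\Bigr\}.
\]
Here $c>0$ is absolute. For $n=d$ the problem can be chosen to satisfy the
hypotheses of \cite{CP}. The fourth moments of $x_n$ and $X_{n/d}$ are polynomially
bounded, so no bound of smaller order holds w.o.p.
\item For every fixed integer $m\ge4$, there is a problem with $|w|=1$ and
$a\in\{\pm1\}^d$ having the same joint moments up to order $m$ as independent
signs, for which every coupling has
$\max_{k\le d}|x_k-X_{k/d}|\ge c/\sqrt{m\log d}$ with probability tending to one.
\end{enumerate}
\end{theorem}

\paragraph{Discussion}
Homogenized SGD was compared with multi-pass SGD in \cite{PPAP} and with one-pass
SGD in \cite{CP}. Later work treats generalized linear and multi-index models
\cite{CPPS} and diagonal linear networks \cite{GPFD}. These comparisons are made
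through prescribed classes of statistics. The limits in \cite{BGJ,GJ} concern
finitely many summary statistics, \cite{BGH} assumes a smooth covariance, and
\cite{FW} gives a dynamical mean-field description. Keslin and Wu \cite{KW}
strongly approximate SGD by an Ornstein--Uhlenbeck process as the step-size tends
to zero. We know of no earlier coupling of the full iterate in the proportional
regime.

The difficulty is that a sum of only $n\asymp d$ vectors in $\RR^d$ must be
coupled to a Gaussian process. The multidimensional versions of the
Koml\'os--Major--Tusn\'ady theorem \cite{KMT,Zai} and the high-dimensional
couplings of \cite{EMZ,MS,CMU}, in their general forms, need $n$ much larger than
$d$. We prove the coupling we need, Proposition \ref{prop:mart}. It rests on van
Handel's subgaussian comparison theorem \cite{vH} and on the log-concave
martingale coupling of Hua, Song and Tudose \cite{HST}. Replacing one increment at
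a time, with the Gaussian future as a smoothing, is Lindeberg's method as used by
Bolthausen \cite{Bol}. The backward process in Section \ref{sec:coupling} is a
form of Eldan's stochastic localization \cite{Eld}. The control of the risk by a
stopping time and a Volterra equation follows the strategy of \cite{PPAP,CP}.

We have not optimized the powers of $\log d$, $L$ and $\Upsilon$. When $\lambda$
is small, \eqref{eq:old} remains the better bound for one fixed quadratic. By
Theorem \ref{thm:lower}, that accuracy is then impossible for the state itself.

\paragraph{Organization}
Section \ref{sec:main} reduces Theorem \ref{thm:main} to three lemmas and the
martingale coupling. The lemmas are proved in Section \ref{sec:errors}, the
coupling is constructed in Section \ref{sec:coupling}, and Section
\ref{sec:lower} proves Theorem \ref{thm:lower}.

\section{Main argument of proof}\label{sec:main}

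We couple each of SGD and homogenized SGD to the same Gaussian process. In this
section and the next, $d$ is large and $p=(\log d)^2$. We write $F\lesssim G$ or
$F=\tilde O(G)$ if $|F|\le C(\log d)^CG$ with $C=C(\gamma,\delta,C_0,\alpha)$. By
Markov's inequality, $\|Z\|_p\lesssim G$ implies $|Z|\lesssim G$ w.o.p.

A vector $\xi$ is \emph{$\sigma$-subgaussian} if
$\EE e^{\theta\cdot\xi}\le e^{\sigma^2|\theta|^2/2}$ for all $\theta$. It is then
centered, and $\|\xi\|_q\le C\sigma\sqrt{qd}$ for $q\ge2$. We use the
Rosenthal--Burkholder inequality \cite[Theorem 4.1]{Pin} in the following form:
for martingale differences $D_1,\dots,D_n$ in a Euclidean space and
$q\ge\max\{2,\log n\}$,
\begin{equation}\label{eq:ros}
 \Bigl\|\max_k\Bigl|\sum_{j\le k}D_j\Bigr|\Bigr\|_q
 \le C\sqrt q\,\Bigl\|\sum_j\EE[|D_j|^2\mid\cF_{j-1}]\Bigr\|_{q/2}^{1/2}
 +Cq\max_j\|D_j\|_q .
\end{equation}

\paragraph{Parameters}
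Let $\ell=(\log d)^{C_1}$, with $C_1$ to be chosen large, and set
\[
 B=\ell\Upsilon L,\qquad \beta=\frac{L^3B}{\sqrt{\bl d}},\qquad
 \phi=\ell\Upsilon\beta .
\]
The constants implicit in $\lesssim$ will not depend on $C_1$. We shall prove the
bound $\tilde O(\sqrt\Theta\,\Upsilon\phi)$, which is at most $\cE$ once $C$ is
large. The hypothesis $\cE\le1$ gives
\begin{equation}\label{eq:small}
 \sqrt\Theta\,\Upsilon\phi\le1,\qquad \Theta\bl\le1 .
\end{equation}
The second bound follows from the definition of $\Theta$ if $\bl=\lambda$, and
from $\Theta\le\bl d$ otherwise. In particular $L,B,\Upsilon$ and $1/\phi$ are at
most $\sqrt d$.

\paragraph{The linear part}
Let $v_k=x_k-\tx$ and $V_t=X_t-\tx$. The function
$\rho(v)=(v^TKv+\eta^2)^{1/2}=\sqrt{2\mathcal P(v+\tx)}$ is $C_0$-Lipschitz. Put
$A=I-h(K+\delta I)$, so that $0\preceq A\preceq I$, and define
\[
 \bar v_0=v_0,\quad \bar v_k=A\bar v_{k-1}-h\delta\tx,\qquad
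 (\cS\xi)_k=h\sum_{j=1}^kA^{k-j}M\xi_j .
\]
Then $|\bar v_k|\le3L$. From $\|A^m(I-A)\|\le1/(m+1)$ and
$(\lambda+\delta)MM^T\preceq C(K+\delta I)$ we obtain
\begin{equation}\label{eq:sums}
 h^2\sum_{m<n}\|K^{1/2}A^m\|^2\lesssim\frac1d,\qquad
 h^2\sum_{m<n}\|A^mM\|^2\lesssim\frac\Theta d,\qquad
 h^2\sum_{m<n}\tr(KA^{2m})\le\gamma .
\end{equation}
Hence, if $\xi_j$ are martingale differences with
$\EE[|\xi_j|^2\mid\cF_{j-1}]\le m_1^2$ and $\|\xi_j\|_p\le m_2$, then
\begin{equation}\label{eq:Smart}
 \|(\cS\xi)_k\|_p\lesssim m_1\sqrt{\Theta/d}+m_2/d .
\end{equation}
For an arbitrary sequence, summation by parts gives
\begin{equation}\label{eq:Sparts}
 |(\cS\xi)_k|\lesssim\frac1d\max_{i\le k}\Bigl|\sum_{j\le i}\xi_j\Bigr| .
\end{equation}

\paragraph{The Gaussian process}
For sequences indexed by $0\le k\le n$, define
\[
 (\cK f)_k=\sum_{j=1}^k\cK_{k-j}f_{j-1},\qquad \cK_m=h^2\tr(K^2A^{2m}).
\]
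We always have $\|\cK^i1\|_\infty\le(\gamma^2\|K\|^2n/d)^i/i!$. Under
\eqref{eq:stable}, summing a geometric series gives $\|\cK1\|_\infty\le1-c_*/2$.
In either case
\begin{equation}\label{eq:Ups}
 \sum_{i\ge0}\|\cK^i1\|_\infty^{1/2}\le\Upsilon .
\end{equation}
Let $\Psi$ solve the discrete Volterra equation
\begin{equation}\label{eq:volt}
 \Psi_k=\phi^2+\rho(\bar v_k)^2+(\cK\Psi)_k .
\end{equation}
The term $\phi^2$ keeps $\Psi$ away from zero, and
$\phi^2\le\Psi_k\le C\Upsilon^2L^2\le B^2$. Let $\bar\Sigma$ be obtained from
$\Sigma$ by raising every eigenvalue below $\bl$ to $\bl$. Then
$\bl I\preceq\bar\Sigma\preceq I$ and $\|\bar\Sigma-\Sigma\|_\HS\le1$. The
comparison process is
\[
 z=\bar v+\cS g,\qquad g_j\sim N(0,\bar\Lambda_j)\text{ independent},\qquad
 \bar\Lambda_j=\Psi_{j-1}\bar\Sigma .
\]

\paragraph{The four steps}
Let $y_k$ denote either $v_k$ or $V_{k/d}$, let $(\cF_k)$ be the filtration of
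its driving noise, and put $\rho_k=\rho(y_k)$. Let $\tau$ be the first $k$ at which
one of the following fails:
\begin{equation}\label{eq:stop}
 |y_k|\le B,\qquad \rho_k^2\le2\Psi_k,\qquad
 |\rho_k^2-\Psi_k|\le2\Upsilon\phi\sqrt{\Psi_k}.
\end{equation}
The gradient noise of SGD is not subgaussian. It becomes so once the rough size
of the residual is revealed, and this size is the role of $\sigma_j$ below.

\begin{lemma}\label{lem:decomp}
There are adapted $\xi_j\in\RR^d$ and $\sigma_j\ge0$, vanishing for $j>\tau$, such
that w.o.p.
\[
 |y_k-\bar v_k-(\cS\xi)_k|\lesssim\beta\qquad\text{for all }k\le n\wedge\tau .
\]
Each $\sigma_j$ takes finitely many values, and $\xi_j$ is $\sigma_j$-subgaussian
given $\cF_{j-1}$ and $\sigma_j$. On $\{j\le\tau\}$,
\begin{gather*}
 \sigma_j\lesssim L^2B,\qquad \EE[\sigma_j^2\mid\cF_{j-1}]\lesssim L^2\Psi_{j-1},\\
 \Lambda_j:=\EE[\xi_j\xi_j^T\mid\cF_{j-1}]=\rho_{j-1}^2\Sigma+\Delta_j,\qquad
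 \|\Delta_j\|_\HS\lesssim L^3B\sqrt{\Psi_{j-1}} .
\end{gather*}
\end{lemma}

\begin{lemma}\label{lem:stop}
If $C_1$ is large enough, then $\tau>n$ w.o.p.
\end{lemma}

The next lemma corrects a covariance while preserving the subgaussian bound.

\begin{lemma}\label{lem:cov}
Let $\xi$ be centered with covariance $\Lambda$, and let $\bar\Lambda\succ0$. There
are a matrix $D$ with $\|D\|\le\sqrt2$ and an independent centered Gaussian vector
$g'$ with covariance at most $\bar\Lambda$ such that $\xi'=D\xi+g'$ has covariance
$\bar\Lambda$ and
\[
 \|\xi'-\xi\|_2\le2\|(\Lambda-\bar\Lambda)\bar\Lambda^{-1/2}\|_\HS .
\]
Both $D$ and the covariance of $g'$ are continuous functions of
$(\Lambda,\bar\Lambda)$.
\end{lemma}

The last step is the strong approximation.

\begin{proposition}\label{prop:mart}
Let $0\prec\mu I\preceq\Gamma\preceq I$, $\kappa\ge1$ and
$c_1,\dots,c_n\in(0,s^2]$ be deterministic. Let $(\xi_j,\sigma_j)$ be adapted,
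where $\sigma_j$ takes finitely many values in $(0,s]$. Suppose that $\xi_j$ is
$\sigma_j$-subgaussian given $\cF_{j-1}$ and $\sigma_j$, and that
\[
 \EE[\xi_j\xi_j^T\mid\cF_{j-1}]=c_j\Gamma,\qquad
 \EE[\sigma_j^2\mid\cF_{j-1}]\le\kappa^2c_j .
\]
For every $q\ge2+\log(n/\mu)$, the $\xi_j$ can be coupled with independent
$g_j\sim N(0,c_j\Gamma)$ so that
\[
 \Bigl\|\max_{k\le n}\Bigl|\sum_{j\le k}(\xi_j-g_j)\Bigr|\Bigr\|_q
 \le Cq^3s\kappa\sqrt{d/\mu},
\]
with $C$ absolute.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On $\{j\le\tau\}$ we have
\[
 \Lambda_j-\bar\Lambda_j=\Delta_j+\rho_{j-1}^2(\Sigma-\bar\Sigma)
 +(\rho_{j-1}^2-\Psi_{j-1})\bar\Sigma .
\]
So Lemma \ref{lem:decomp} and \eqref{eq:stop} give
\[
 \|(\Lambda_j-\bar\Lambda_j)\bar\Lambda_j^{-1/2}\|_\HS
 \lesssim L^3B/\sqrt{\bl}+\Upsilon\phi\sqrt d\lesssim\Upsilon\phi\sqrt d .
\]
Apply Lemma \ref{lem:cov} conditionally on $\cF_{j-1}$ to obtain $\xi_j'$, adding
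the new Gaussian randomness to the filtration. For $j>\tau$, let $\xi'_j$ be a fresh
$N(0,\bar\Lambda_j)$ vector. We have $\|\xi_j'-\xi_j\|_p\lesssim L^2B\sqrt d$, so
\eqref{eq:Smart}, applied to $(\xi_j'-\xi_j)1_{j\le\tau}$, shows that w.o.p.
\[
 |(\cS\xi')_k-(\cS\xi)_k|\lesssim\sqrt\Theta\,\Upsilon\phi
 \qquad(k\le n\wedge\tau).
\]
The sequence $\xi'$ satisfies the hypotheses of Proposition \ref{prop:mart} with
scales $(2\sigma_j^2+\Psi_{j-1})^{1/2}$ and
\[
 \Gamma=\bar\Sigma,\quad \mu=\bl,\quad c_j=\Psi_{j-1},\quad
 s\lesssim L^2B,\quad \kappa\lesssim L,\quad q=p .
\]
Its partial sums can therefore be coupled to those of $g$ within
$\tilde O(L^3B\sqrt{d/\bl})=\tilde O(d\beta)$. By \eqref{eq:Sparts},
$\max_k|(\cS\xi')_k-(\cS g)_k|\lesssim\beta$. With Lemmas \ref{lem:decomp} and
\ref{lem:stop}, this gives a coupling in which w.o.p.
\begin{equation}\label{eq:yz}
 \max_{k\le n}|y_k-z_k|\lesssim\sqrt\Theta\,\Upsilon\phi .
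\end{equation}
The law of $z$ is the same for both choices of $y$. To finish, take SGD and
homogenized SGD conditionally independent given $z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lip}]
By \eqref{eq:sums}, each $z_k$ has covariance of norm $\tilde O(B^2\Theta/d)$. So
$F((\tx+z_k)_k)$ is an $\tilde O(B\sqrt{\Theta/d})$-Lipschitz function of a
standard Gaussian vector. Combine Gaussian concentration with \eqref{eq:yz}.
\end{proof}

\section{Controlling the errors}\label{sec:errors}

A quantity of size $d^{O(1)}e^{-cp}$ is called negligible. By \eqref{eq:small},
such terms can be absorbed in every bound below.

\subsection{Decomposition of the noise}

\begin{proof}[Proof of Lemma \ref{lem:decomp}]
We work conditionally on $\cF_{j-1}$ on the event $\{j\le\tau\}$, and abbreviate
$\Psi=\Psi_{j-1}$. All remainders are set to zero for $j>\tau$.

\emph{SGD.} Write $u=u_j$ and $r=a_j\cdot v_{j-1}-w_j$. Since
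$M\EE[ur]=Kv_{j-1}$,
\[
 v_j=Av_{j-1}-h\delta\tx+hM(\EE[ur]-ur).
\]
We have $\EE r^2=\rho_{j-1}^2\le2\Psi$, $|\EE[ur]|\le\rho_{j-1}$ and
$\|r\|_{\psi_2}\le CLB$. Let $J$ be the least integer $i\ge0$ with
$|r|\le2^i\sqrt\Psi$, and call $i$ \emph{typical} if $\PP(J=i)\ge e^{-p}$. By the
tail bound on $r$, a typical $i$ satisfies $2^i\sqrt\Psi\le R:=C\sqrt p\,LB$. Only
$O(\log d)$ indices satisfy this inequality, so the probability that $J$ is
atypical is negligible.

For typical $i$, set $m_i=\EE[ur\mid J=i]$, and on $\{J=i\}$ put
\[
 \xi_j=m_i-ur,\qquad \sigma_j=C\sqrt p\,L\,2^i\sqrt\Psi .
\]
If $J$ is atypical, put $\xi_j=0$ and $\sigma_j=0$. By Jensen's inequality,
conditioning on an event of probability at least $e^{-p}$ multiplies a $\psi_2$
norm by at most $C\sqrt p$. Hence, given $J=i$, the vector $\xi_j$ is
$\sigma_j$-subgaussian and $|m_i|\le\sigma_j$. Clearly $\sigma_j\lesssim L^2B$.
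Since $4^J\Psi\le\Psi+4r^2$, we also have $\EE\sigma_j^2\lesssim L^2\Psi$.

The remainder $\epsilon_j=\EE[ur]-ur-\xi_j$ is a martingale difference, and it
equals $\EE[ur]-m_J$ when $J$ is typical. So $\EE|\epsilon_j|^2\lesssim L^2B^2$
and $\|\epsilon_j\|_p\lesssim L^2B\sqrt d$. By \eqref{eq:Smart} and
$\Theta\le1/\bl$, we get $|(\cS\epsilon)_k|\lesssim\beta$ w.o.p.

Up to a negligible term, $\Lambda_j=\EE[uu^Tr^2]-\EE[m_Jm_J^T;J\text{ typical}]$.
The second matrix has Hilbert--Schmidt norm at most
$\EE\sigma_j^2\lesssim L^2B\sqrt\Psi$. For the first, Assumption \ref{a:data} gives
\[
 \|\EE[uu^Tr^2]-\rho_{j-1}^2\Sigma\|_\HS
 =\sup_{\|H\|_\HS\le1}\operatorname{Cov}(u^THu,r^2)
 \le L^2(\EE r^4)^{1/2}\lesssim L^2R\sqrt\Psi,
\]
because $\EE r^4\le R^2\EE r^2$ up to a negligible term.

\emph{Homogenized SGD.} Without changing its law, we may write the noise as
$h\sqrt d\,\rho(V_t)M\Sigma^{1/2}\dif W_t$. With integrals over
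$I_j=[(j-1)/d,j/d]$,
\[
 y_j=Ay_{j-1}-h\delta\tx+hM(\xi_j+\epsilon_j)-(I-A)\epsilon_j',
\]
where
\[
 \xi_j=\sqrt d\,\rho_{j-1}\Sigma^{1/2}\!\int\dif W_t,\quad
 \epsilon_j=\sqrt d\,\Sigma^{1/2}\!\int(\rho(V_t)-\rho_{j-1})\,\dif W_t,\quad
 \epsilon_j'=d\!\int(V_t-y_{j-1})\,\dif t .
\]
Take $\sigma_j=\sqrt{2\Psi}$ and $\Delta_j=0$. The drift of $V$ and the
Hilbert--Schmidt norm of its diffusion coefficient are at most $C(|V_t|+L)$. By
the Burkholder--Davis--Gundy inequality, $m=\|\sup_{t\in I_j}|V_t-y_{j-1}|\|_p$
satisfies $m\le C\sqrt{p/d}\,(B+m)$. Hence $m\lesssim B/\sqrt d$, which gives
$\|\epsilon_j\|_p\lesssim B$ and $\|\epsilon_j'\|_p\lesssim B/\sqrt d$. Both
remainders contribute $\tilde O(\beta)$ to $y_k$, by \eqref{eq:Smart} and
$\|A^i(I-A)\|\le1/(i+1)$.
\end{proof}

\subsection{The stopping time}

\begin{proof}[Proof of Lemma \ref{lem:stop}]
Fix $k\le n$ and put $F_j=hK^{1/2}A^{k-j}M$ for $j\le k$. Then
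$\tr(F_j\Sigma F_j^T)=\cK_{k-j}$, and $\sum_j\|F_j\|^2\lesssim1/d$ by
\eqref{eq:sums}. We claim that
\begin{equation}\label{eq:HS}
 \sum_j\|F_j\|_\HS^2\Psi_{j-1}\lesssim\Psi_k/\bl .
\end{equation}
If $\bl=\lambda$, this follows from $\lambda\|F_j\|_\HS^2\le\cK_{k-j}$ and
$\cK\Psi\le\Psi$. Otherwise $\bl=d^{-1/2}$. The left side is then
$\tilde O(B^2)$, while $\Psi_k\ge\beta^2\ge B^2\bl$.

Consider the martingale $N_i=K^{1/2}\bar v_k+\sum_{j\le i}F_j\xi_j$, $i\le k$. We
have $|\tr(F_j\Delta_jF_j^T)|\le\|F_j\|\|F_j\|_\HS\|\Delta_j\|_\HS$. So the
Cauchy--Schwarz inequality and \eqref{eq:HS} give
\begin{equation}\label{eq:bracket}
 \langle N\rangle:=\sum_j\EE[|F_j\xi_j|^2\mid\cF_{j-1}]
 =\sum_{j\le k\wedge\tau}\cK_{k-j}\rho_{j-1}^2+\tilde O(\beta\sqrt{\Psi_k})
 \lesssim\Psi_k .
\end{equation}
The conditional $L^{2p}$ norm of $F_j\xi_j$ is $\tilde O(L^2B/\sqrt d)$, and hence
$\tilde O(\beta)$. Since $\beta\le\sqrt{\Psi_k}$, \eqref{eq:ros} gives
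$\|\max_i|N_i|\|_p\lesssim\sqrt{\Psi_k}$. Now
\[
 |N_k|^2-|N_0|^2-\langle N\rangle
 =\sum_j2N_{j-1}\cdot F_j\xi_j
 +\sum_j\bigl(|F_j\xi_j|^2-\EE[|F_j\xi_j|^2\mid\cF_{j-1}]\bigr).
\]
The $j$th term of the first sum is conditionally subgaussian with parameter
$\tilde O(L^2B\|F_j\||N_{j-1}|)$. For the second sum,
$\EE[|F_j\xi_j|^4\mid\cF_{j-1}]\lesssim\beta^2\EE[|F_j\xi_j|^2\mid\cF_{j-1}]$ up to
a negligible term. By \eqref{eq:ros} and \eqref{eq:bracket}, both sums have $L^p$
norm $\tilde O(\beta\sqrt{\Psi_k})$.

Lemma \ref{lem:decomp} gives $\rho_k=(|N_k|^2+\eta^2)^{1/2}+\tilde O(\beta)$ for
$k\le\tau$. We square this, subtract \eqref{eq:volt} and take a union bound over
$k$. If $C_1$ is large, then w.o.p., for all $k\le n\wedge\tau$,
\[
 \rho_k^2-\Psi_k=(\cK(\rho^2-\Psi))_k-\phi^2+e_k,\qquad
 |e_k|\le\ell\beta\sqrt{\Psi_k}.
\]
Thus $\rho^2-\Psi=\sum_i\cK^i(e-\phi^2)$ on this range. By Cauchy--Schwarz,
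$\cK^i\sqrt\Psi\le(\cK^i1)^{1/2}(\cK^i\Psi)^{1/2}$. Together with
$\cK^i\Psi\le\Psi$ and \eqref{eq:Ups}, this gives
$\sum_i\cK^i\sqrt\Psi\le\Upsilon\sqrt\Psi$. Since $\phi^2\le\phi\sqrt\Psi$,
\[
 -2\Upsilon\phi\sqrt{\Psi_k}\le\rho_k^2-\Psi_k\le\phi\sqrt{\Psi_k}\le\Psi_k .
\]
These are the last two conditions in \eqref{eq:stop}.

For the first condition, \eqref{eq:sums} bounds the sum of the conditional second
moments of the terms of $(\cS\xi)_k$ by
\[
 2\gamma\max_j\Psi_j+\tilde O(\Theta/d)\,\sqrt d\max_{j\le\tau}\|\Delta_j\|_\HS
 \lesssim\Upsilon^2L^2+\Theta\sqrt{\bl}\,\beta\,\Upsilon L\lesssim\Upsilon^2L^2,
\]
where the last step uses \eqref{eq:small}. By \eqref{eq:ros} and Lemma
\ref{lem:decomp}, w.o.p.\ $|y_k|\lesssim\Upsilon L$ for $k\le n\wedge\tau$. This is
at most $B$ when $C_1$ is large. So w.o.p.\ \eqref{eq:stop} holds at time
$n\wedge\tau$, which means that $\tau>n$.
\end{proof}

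\subsection{Correcting the covariance}

\begin{proof}[Proof of Lemma \ref{lem:cov}]
Let $\hat\Lambda=\bar\Lambda^{-1/2}\Lambda\bar\Lambda^{-1/2}$ and
$e^2=\|(\Lambda-\bar\Lambda)\bar\Lambda^{-1/2}\|_\HS^2
=\tr(\bar\Lambda(\hat\Lambda-I)^2)$. Define
\[
 \Lambda_1=\bar\Lambda^{1/2}\max\{\hat\Lambda,\tfrac12\}\bar\Lambda^{1/2},\qquad
 D=\Lambda_1^{-1/2}\bigl(\Lambda_1^{1/2}\bar\Lambda\Lambda_1^{1/2}\bigr)^{1/2}
 \Lambda_1^{-1/2},
\]
where the maximum acts on eigenvalues. Then $D\Lambda_1D=\bar\Lambda$. Since
$\bar\Lambda\preceq2\Lambda_1$ and the square root is operator monotone,
$0\prec D\preceq\sqrt2I$. Let $g''\sim N(0,\Lambda_1-\Lambda)$ be independent of
$\xi$, and put $g'=Dg''$. Then $\xi'=D(\xi+g'')$ has covariance $\bar\Lambda$.

The inequality $(\frac12-x)_+\le(x-1)^2$ gives $\EE|g''|^2\le e^2$. With
$Z=D^{-1}-I\succeq-I$, we have $\EE|(D-I)(\xi+g'')|^2=\tr(Z^2\bar\Lambda)$ and
$\Lambda_1-\bar\Lambda=Z\bar\Lambda+\bar\Lambda Z+Z\bar\Lambda Z$. Therefore
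\[
 \tr(Z^2\bar\Lambda)\le\tr\bigl((2Z^2+Z^3)\bar\Lambda\bigr)
 =\tr\bigl(Z(\Lambda_1-\bar\Lambda)\bigr)
 \le\tr(Z^2\bar\Lambda)^{1/2}\,\|(\Lambda_1-\bar\Lambda)\bar\Lambda^{-1/2}\|_\HS .
\]
The last norm is at most $e$, because $|\max\{x,\frac12\}-1|\le|x-1|$. The triangle
inequality gives $\|\xi'-\xi\|_2\le2e$.
\end{proof}

\section{Coupling the martingale}\label{sec:coupling}

This section proves Proposition \ref{prop:mart}; here $C$ is absolute. We start
from a Gaussian path and replace its increments by the $\xi_j$, one at a time. After
each replacement we adjust the future of the path so that it is Gaussian again.
In the isotropic case, the adjustment at lag $t$ has size $\sqrt{d/t}$, but its
conditional mean has size only $\sqrt d/t$. The sum of the squared sizes and the
sum of the means are then both logarithmic in $n$.

\subsection{A single increment}

Van Handel's theorem \cite[Theorem 1.1]{vH} provides an absolute constant $c_0\ge1$
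with the following property. If $\xi$ is $(\sigma/c_0)$-subgaussian and
$G\sim N(0,\sigma^2I)$, then $\EE f(2\xi)\le\EE f(G)$ for every convex $f$.

Throughout this subsection, $\xi=\xi^{(\iota)}$ is $(\sigma/c_0)$-subgaussian with
covariance $\Lambda$. Here the $\xi^{(i)}$ are deterministic, and the index
$\iota$ takes finitely many values, with probabilities $p_i>0$. The next lemma is
due to Hua, Song and Tudose \cite{HST}, and we include the short proof.

\begin{lemma}\label{lem:HST}
There are smooth positive log-concave functions $\pi_i$ on $\RR^d$ with
$\sum_i\pi_i=1$, $\EE\pi_i(G)=p_i$ and $\EE[G\pi_i(G)]=p_i\xi^{(i)}$.
\end{lemma}

\begin{proof}
For a tuple $l=(l_i)$ of affine functions, let
\[
 \Phi(l)=\EE\log\sum_ie^{l_i(G)}-\sum_ip_il_i(\xi^{(i)}).
\]
Adding one affine function to all the $l_i$ does not change $\Phi$, so we may
restrict to the subspace $\sum_ip_il_i=0$. There
\[
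 \sum_ip_il_i(\xi^{(i)})=\tfrac12\sum_ip_il_i(2\xi^{(i)})
 \le\tfrac12\EE\max_il_i(2\xi)\le\tfrac12\EE\max_il_i(G).
\]
Thus $\Phi(l)\ge\frac12\EE\max_il_i(G)$. On the subspace, this lower bound is
continuous, positively homogeneous, and positive unless $l=0$. So $\Phi$ has a
global minimizer. Its first-order conditions are the stated identities for
$\pi_i=e^{l_i}/\sum_ke^{l_k}$.
\end{proof}

For a matrix $T\succ0$ with $\sigma^2\|T\|\le1/4$, define
\[
 f_i^T(\theta)=\EE\,\pi_i(\sigma^2\theta+G'),\qquad G'\sim N(0,\sigma^2I-\sigma^4T).
\]
For two such matrices $T\preceq T'$,
\begin{equation}\label{eq:heat}
 f_i^T(\theta)=\EE f_i^{T'}(\theta+\theta''),\qquad\theta''\sim N(0,T'-T).
\end{equation}
Let $\theta\sim N(0,T)$, so that $\sigma^2\theta+G'$ has the law of $G$. Then
$\EE f_i^T(\theta)=p_i$, and we couple $\iota$ to $\theta$ by
$\PP(\iota=i\mid\theta)=f_i^T(\theta)$. Put $\nu=\nabla\log f_\iota^T(\theta)$.

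\begin{lemma}\label{lem:one}
If $q\ge2$ and $\sigma^2\|T\|\le1/(4q)$, then $\EE[\nu\mid\theta]=0$ and
\begin{align}
 \|\nu-\xi\|_q&\le C\sigma^2\sqrt{q\tr T},\label{eq:one1}\\
 \|\EE[\xi\mid\theta]-\Lambda\theta\|_q
 &\le4q\sigma^2\sqrt{\|T\|\tr(\Lambda T)} .\label{eq:one2}
\end{align}
\end{lemma}

\begin{proof}
Until the last paragraph we use only $\sigma^2\|T\|\le1/4$. Differentiating
$\sum_if_i^T=1$ gives
\[
 \EE[\nu\mid\theta]=0,\qquad \EE H=\EE\nu\nu^T,\qquad
 \text{where }H=-\nabla^2\log f_\iota^T(\theta).
\]
Gaussian integration by parts gives
$\EE\nabla f_i^T(\theta)=\sigma^2\EE\nabla\pi_i(G)=p_i\xi^{(i)}$. Hence
$\EE[\nu\mid\iota]=\xi$ and $\EE[\xi\theta^T]=\Lambda T$.

By Pr\'ekopa's theorem $H\succeq0$. The logarithm of a convolution with
$N(0,S)$ has Hessian at least $-S^{-1}$, and so
$H\preceq\sigma^4(\sigma^2I-\sigma^4T)^{-1}\preceq2\sigma^2I$. Thus each
$\nabla\log f_i^T$ is $2\sigma^2$-Lipschitz. Let $\theta'$ be a conditionally
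independent copy of $\theta$ given $\iota$. Then
$\|\nu-\xi\|_q\le2\sigma^2\|\theta-\theta'\|_q\le4\sigma^2\|\theta\|_q$, which
proves \eqref{eq:one1}.

Given $\iota$, the vector $\theta$ has a log-concave density with respect to
$N(0,T)$. The Brascamp--Lieb variance inequality \cite{BGL} gives
\[
 \EE|\nu-\xi|^2\le\EE\tr(HTH)\le2\sigma^2\tr(T\,\EE\nu\nu^T)
 \le2\sigma^2\tr(\Lambda T)+2\sigma^2\|T\|\,\EE|\nu-\xi|^2 .
\]
So $\EE|\nu-\xi|^2\le4\sigma^2\tr(\Lambda T)$. Write
$\EE[\xi\mid\theta]=m_T(T^{-1/2}\theta)$, and regard $m_T$ as a function on standard
Gaussian space. Since $\EE[\xi\mid\theta]=\EE[\xi-\nu\mid\theta]$,
\begin{equation}\label{eq:mT}
 \|m_T\|_2\le2\sigma\sqrt{\tr(\Lambda T)} .
\end{equation}

Now put $\varrho^2=4\sigma^2\|T\|\le1/q$ and $T'=T/\varrho^2$. By \eqref{eq:heat},
$m_T=U_\varrho m_{T'}$, where the Ornstein--Uhlenbeck operator $U_\varrho$
multiplies the $k$th Hermite component by $\varrho^k$. The function
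$\EE[\xi\mid\theta]$ has mean zero and first Hermite component $\Lambda\theta$. Let
$m$ be the part of $m_{T'}$ of degree at least two. Gaussian hypercontractivity
\cite{BGL} applies to vector-valued functions, since $|U_\varrho m|\le U_\varrho|m|$.
It gives
\[
 \|\EE[\xi\mid\theta]-\Lambda\theta\|_q=\|U_\varrho m\|_q
 \le\|U_{\varrho\sqrt{q-1}}\,m\|_2\le q\varrho^2\|m_{T'}\|_2 .
\]
Applying \eqref{eq:mT} to $T'$ yields \eqref{eq:one2}.
\end{proof}

\subsection{Construction of the coupling}

\paragraph{Reduction to a finite space}
Let $[\,\cdot\,]$ be a rounding map on $\RR^d$ with finitely many values. Let $\cH_j$
be generated by $(\sigma_i,[\xi_i])_{i\le j}$, and put
$\hat\xi_j=\EE[\xi_j\mid\cH_j]$. By Jensen's inequality, $\hat\xi_j$ is
$\sigma_j$-subgaussian given $\cH_{j-1}$ and $\sigma_j$. As the rounding is refined,
$\hat\xi_j\to\xi_j$ in $L^q$. The covariance deficit
$E_j=c_j\Gamma-\EE[\hat\xi_j\hat\xi_j^T\mid\cH_{j-1}]$ is positive semidefinite. Its
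trace is at most $\EE[|\xi_j-[\xi_j]|^2\mid\cH_{j-1}]$, which tends to zero
uniformly. Add to $\hat\xi_j$ the product of $E_j^{1/2}$ with a fresh vector of
independent signs. For a fine rounding, the result satisfies the hypotheses with
$2\sigma_j,2s,2\kappa$ and is arbitrarily close to $\xi_j$ in $L^q$.

By gluing couplings, we may therefore assume that $\cF_n$ is finite and $\cF_0$ is
trivial. Multiplying $\sigma_j,s,\kappa$ by $c_0$ and rescaling, we may also assume
that $\xi_j$ is conditionally $(\sigma_j/c_0)$-subgaussian and that $s=1$. In
particular $\sigma_j,c_j\le1$.

\paragraph{The recursion}
Put $t_j=c_1+\dots+c_j$ and
\[
 Q_j(t)=4qI+(t-t_j)\Gamma\qquad(t\ge t_j).
\]
These matrices commute, and $\int_t^\infty Q_j^{-2}\Gamma=Q_j(t)^{-1}$. Let $W^0$
be a standard Brownian motion. We shall realize $\cF_1,\cF_2,\dots$ in turn on an
extension of its probability space. Let $\cG_j^t$ be generated by $\cF_j$ and the
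increments of $W^0$ on $[t,\infty)$. This is a filtration in $j$, and also in
\emph{decreasing} $t$.

We construct processes $W^j$ on $[t_j,\infty)$ that are backward Brownian motions
for $(\cG_j^t)_t$. This means that, for $t<t'$, the increment $W^j_{t'}-W^j_t$ is
$\cG_j^t$-measurable, independent of $\cG_j^{t'}$, and has law $N(0,(t'-t)I)$.
Given such a $W^j$, set
\[
 \theta_j(t)=\int_t^\infty Q_j(t')^{-1}\Gamma^{1/2}\,\dif W^j_{t'},\qquad
 Y_j(t)=\sum_{i\le j}\xi_i+Q_j(t)\theta_j(t).
\]
Then $\theta_j(t)\sim N(0,Q_j(t)^{-1})$ is independent of $\cF_j$.

Suppose that $\cF_{j-1}$ and $W^{j-1}$ have been constructed, and write
$T_t=Q_{j-1}(t)^{-1}$. Using fresh randomness, draw $\sigma_j$ from its conditional
law given $\cF_{j-1}$. Let $\iota_j$ label the atoms of $\cF_j$. Apply Lemma
\ref{lem:HST} to the prescribed conditional law of $(\iota_j,\xi_j)$ given
$\cF_{j-1}$ and $\sigma_j$, and draw $\iota_j$ with probabilities
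$f_i^{T_{t_j}}(\theta_{j-1}(t_j))$. Averaging over $\theta_{j-1}(t_j)$ shows that
$\iota_j$ has the prescribed law. By \eqref{eq:heat}, for $t\ge t_j$,
\begin{equation}\label{eq:post}
 \PP(\iota_j=i\mid\cG_{j-1}^t,\sigma_j)=f_i^{T_t}(\theta_{j-1}(t)).
\end{equation}
So we are in the setting of Lemma \ref{lem:one} for every $t\ge t_j$. Define
\[
 \nu_j(t)=\nabla\log f_{\iota_j}^{T_t}(\theta_{j-1}(t)),\qquad
 \dif W^j_t=\dif W^{j-1}_t-\Gamma^{1/2}T_t\,\nu_j(t)\,\dif t .
\]
In decreasing $t$, the right side of \eqref{eq:post} is a positive martingale. By
It\^o's formula, its stochastic logarithm has integrand
$\Gamma^{1/2}T_t\nabla\log f_i^{T_t}(\theta_{j-1}(t))$ against $W^{j-1}$. After
division by $p_i$, it is the density process of the measure conditioned on
$\{\iota_j=i\}$. Girsanov's theorem, applied on bounded intervals for each $i$,
shows that $W^j$ is a backward Brownian motion for $(\cG_j^t)_t$. This completes
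the recursion.

For $t\le t'$ we have $\EE[Y_0(t)Y_0(t')^T]=Q_0(t)$. Hence the vectors
$g_j=Y_0(t_j)-Y_0(t_{j-1})$ are independent with laws $N(0,c_j\Gamma)$. Both
$Y_0(0)$ and $Y_k(t_k)-\sum_{j\le k}\xi_j$ have law $N(0,4qI)$, and so have $L^q$
norm at most $Cq\sqrt d$. Since $q\ge\log n$, taking a maximum over $k$ costs at
most a factor $e$ in $L^q$. It therefore suffices to show that, for each $k$,
\begin{equation}\label{eq:goal}
 \|Y_k(t_k)-Y_0(t_k)\|_q\le Cq^3\kappa\sqrt{d/\mu}.
\end{equation}

\subsection{Summing the displacements}

\begin{lemma}\label{lem:disp}
For $j\le k$,
\[
 Y_j(t_k)-Y_{j-1}(t_k)=\int_{t_k}^\infty R_j(t)\zeta_j(t)\,\dif t,
\]
where $R_j(t)=Q_j(t_k)Q_j(t)^{-2}\Gamma$ and
\[
 \zeta_j(t)=\xi_j-\nu_j(t)+c_j\Gamma Q_{j-1}(t)^{-1}\nu_j(t)
 -c_j\Gamma\theta_{j-1}(t).
\]
\end{lemma}

\begin{proof}
Write $Q=Q_j$ and $P=Q_{j-1}=Q+c_j\Gamma$, and let a star denote evaluation at
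$t_k$. With integrals over $[t_k,\infty)$, the definitions give
\[
 Q_*^{-1}(Y_j-Y_{j-1})_*=Q_*^{-1}\xi_j-\int Q^{-1}P^{-1}\Gamma\nu_j\,\dif t
 +\int(Q^{-1}P-Q_*^{-1}P_*)P^{-1}\Gamma^{1/2}\,\dif W^{j-1}.
\]
The first two terms equal $\int Q^{-2}\Gamma(\xi_j-QP^{-1}\nu_j)\,\dif t$, and
$QP^{-1}=I-c_j\Gamma P^{-1}$. For the third term,
\[
 Q(t)^{-1}P(t)-Q_*^{-1}P_*=-c_j\Gamma\int_{t_k}^tQ^{-2}\Gamma .
\]
By the stochastic Fubini theorem, that term equals
$-\int Q^{-2}\Gamma\,c_j\Gamma\theta_{j-1}\,\dif t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mart}]
Fix $t\ge t_k$. The sequence $(\zeta_j(t))_{j\le k}$ is adapted to $(\cG_j^t)_j$.
Put $b_j=1+t_k-t_{j-1}$ and $T=Q_{j-1}(t)^{-1}$. Since
$Q_{j-1}(t)\succeq b_j\Gamma$,
\[
 \|\Gamma T\|\le\frac1{b_j},\qquad \|T\|\le\frac1{\mu b_j},\qquad
 \sum_{j\le k}\frac{c_j}{b_j}\le\log(1+n)\le Cq .
\]

\emph{Conditional means.} Condition on $\cF_{j-1}$. Let $\EE_\sigma$ denote the
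average over the value $\sigma$ of $\sigma_j$, and let $\Lambda^\sigma$ be the
covariance of $\xi_j$ given $\sigma_j=\sigma$. Thus
$\EE_\sigma\Lambda^\sigma=c_j\Gamma$. The variable $\sigma_j$ is conditionally
independent of $\cG_{j-1}^t$. So \eqref{eq:post} and Lemma \ref{lem:one} give
\[
 \EE[\zeta_j(t)\mid\cG_{j-1}^t]
 =\EE_\sigma\bigl(\EE[\xi_j\mid\theta_{j-1}(t),\sigma_j=\sigma]
 -\Lambda^\sigma\theta_{j-1}(t)\bigr).
\]
By \eqref{eq:one2}, the bound $\sigma\le1$ and Cauchy--Schwarz,
\begin{equation}\label{eq:drift}
 \|\EE[\zeta_j(t)\mid\cG_{j-1}^t]\|_q
 \le4q\|T\|^{1/2}(\kappa^2c_j)^{1/2}(c_j\tr\Gamma T)^{1/2}
 \le4q\kappa\sqrt{\frac d\mu}\,\frac{c_j}{b_j}.
\end{equation}

\emph{Fluctuations.} Condition also on $\sigma_j=\sigma$. By \eqref{eq:one1},
$\|\nu_j(t)\|_q\le C\sigma\sqrt{qd}$, and
\[
 \|\zeta_j(t)\|_q\le C\sqrt q\Bigl(\sigma^2\sqrt{\tr T}
 +\sigma\sqrt d\,\frac{c_j}{b_j}+c_j\sqrt{d/b_j}\Bigr).
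\]
This is at most $C\sqrt{qd}$, and its square is at most
$Cqd(\sigma^2/\mu+c_j)/b_j$. Averaging over $\sigma$ with the inequalities of
Minkowski and Jensen, we get
\begin{equation}\label{eq:fluct}
 \|\zeta_j(t)\|_q\le C\sqrt{qd},\qquad
 \|\EE[|\zeta_j(t)|^2\mid\cG_{j-1}^t]\|_{q/2}
 \le Cq\kappa^2\frac d\mu\,\frac{c_j}{b_j}.
\end{equation}

Let $r(t)=\max_{j\le k}\|R_j(t)\|$. Sum the conditional means using
\eqref{eq:drift}, and bound the remaining martingale using \eqref{eq:ros} and
\eqref{eq:fluct}. This gives
\[
 \Bigl\|\sum_{j\le k}R_j(t)\zeta_j(t)\Bigr\|_q\le Cr(t)\,q^2\kappa\sqrt{d/\mu}.
\]
Diagonalizing $\Gamma$ shows that
\[
 r(t_k+x)\le\min\Bigl\{\frac1{1+x},\frac{n+4q/\mu}{x^2}\Bigr\},
 \qquad\text{so}\qquad\int_{t_k}^\infty r(t)\,\dif t\le Cq .
\]
Lemma \ref{lem:disp} and Minkowski's integral inequality now give \eqref{eq:goal}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

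\begin{proof}[Proof of Theorem \ref{thm:lower}(i)]
We make the size of the residual correlate with the norm of the data in the
directions of variance $\mu:=\bl$. Let $\varsigma,\epsilon_0,\epsilon_1$ be
independent uniform signs, and let $G\sim N(0,I_{d-1})$ be independent of them. For
$\eta\in\{0,1\}$, take $M=I$, $\tx=0$, $x_0=(1,0,\dots,0)$ and
\[
 a=(a^0,a'),\qquad a^0=\epsilon_0\sqrt{1+\varsigma},\qquad
 a'=\sqrt{\mu+\varsigma d^{-1/2}}\;G,\qquad w=\eta\epsilon_1a^0 .
\]
Then $K=\operatorname{diag}(1,\mu I)$, and \eqref{eq:stable} holds with $c_*=1/2$.
Given $\varsigma$, the coordinates of $a$ are independent, centered and uniformly
subgaussian. Moreover $|\EE[a^THa\mid\varsigma]-\EE a^THa|\le2\|H\|_\HS$. Hence $a$
is subgaussian and satisfies the Hanson--Wright inequality \cite{Ver} with absolute
constants. So our assumptions hold with $L=O(1)$, and for $\eta=0$ those of
\cite{CP} hold as well.

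Let $f$ be the second moment of the first coordinate of the state, and let $g$ be
the expected squared norm of the other coordinates. For SGD, with $h=1/d$,
\begin{align*}
 f_{k+1}&=(1-2h)f_k+h^2\bigl[2(f_k+\eta^2)+(\mu+d^{-1/2})g_k\bigr],\\
 g_{k+1}&=(1-2h\mu)g_k
 +h^2\bigl[(d-1)(\mu+d^{-1/2})(f_k+\eta^2)+(d+1)(\mu^2+h)g_k\bigr].
\end{align*}
For homogenized SGD, It\^o's formula gives
\[
 \dot f=-2f+h(f+\eta^2+\mu g),\qquad
 \dot g=-2\mu g+(1-h)\mu(f+\eta^2+\mu g).
\]
For large $d$, both systems preserve the box $[0,2]\times[0,8]$. On this box both
have the form
\[
 \dot f=-2f+O(1/d),\qquad \dot g=-(2\mu-\mu^2)g+\mu_*(f+\eta^2)+O(1/d).
\]
For homogenized SGD, $\mu_*=\mu$. For SGD, $\mu_*=\mu+d^{-1/2}$ and the dot is a
difference quotient of step $1/d$. Put $t=n/d$ and $\Theta_*=\min\{t,1/\mu\}$.
The damping rate $2\mu-\mu^2$ lies in $[\mu,2\mu]$, so at time $t$
\[
 g=\mu_*\chi+O(\Theta_*/d),\qquad
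 \chi=\int_0^te^{-(2\mu-\mu^2)(t-t')}(\eta^2+e^{-2t'})\,\dif t' .
\]
We have $\chi\asymp\Theta_*$ if $\eta=1$, and also if $\eta=0$ and $n=d$. The two
values of $g$ then differ by at least $c\Theta_*d^{-1/2}$, and both are at most
$C\mu\Theta_*$. By the triangle inequality in $L^2$, every coupling satisfies
\[
 \|x_n-X_t\|_2\ge\sqrt{g_{\rm SGD}}-\sqrt{g_{\rm HSGD}}
 \ge c\sqrt{\Theta_*/(\mu d)} .
\]
Since $\Theta_*/(\mu d)\ge\min\{1,\Theta/(\bl d)\}$, this is the claimed bound.

Finally, $\|I-haa^T\|$ has $L^4$ norm at most $1+e^{-cd}$. Hence
$\|x_{k+1}\|_4\le(1+e^{-cd})\|x_k\|_4+C$. It\^o's formula gives
$\frac{\dif}{\dif t}\EE|X_t|^4\le4\EE|X_t|^2$. So both fourth moments are polynomially
bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(ii)]
There is a vector $a$ of $m$-wise independent signs with at most $(2d)^m$ possible
values. To obtain one, evaluate a uniform polynomial of degree less than $m$ at $d$
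points of a field of size $2^i\in[d,2d)$, and keep one bit of each value. Let $w$ be
an independent sign, and let $x_0=\tx=0$. After $k=\lfloor d/(m\log d)\rfloor$
steps, $x_k$ lies in a deterministic set $\mathcal X$ with at most $e^{3d}$ points.

Homogenized SGD for this problem is the same as for fully independent signs. So by
\eqref{eq:yz} it can be coupled to $z$ within $d^{-1/2}(\log d)^C$. Since
$\Psi\ge\eta^2=1$, the covariance of $z_k$ is at least $e^{-3}kd^{-2}I$. Any ball of
radius $c\sqrt{k/d}$ therefore contains $z_k$ with probability at most $(Cc)^d$.
Take $c$ small and use a union bound over $\mathcal X$. With probability tending to
one, $X_{k/d}$ is then at distance at least $\frac c2\sqrt{k/d}$ from $\mathcal X$,
and hence from $x_k$.
\end{proof}

\end{document}
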